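\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Simplices of unit volume and sets of large measure]{Simplices of unit volume with vertices in sets of large measure: the sharp threshold in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paul Erd\H{o}s conjectured that a measurable planar set contains the vertices of a triangle of area $1$ as soon as its measure exceeds that of the disk circumscribed about an equilateral triangle of area $1$. We prove the corresponding statement for simplices in $\R^d$, with the sharp constant for all sufficiently large $d$, and up to an absolute factor for all $d\geq3$.
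\end{abstract}

\maketitle

\section{Introduction}

It is an old observation of Erd\H{o}s that three points spanning area exactly $1$ can be found in any planar set of infinite Lebesgue measure. His questions \cite{Erd83} on polygons of special shapes in such sets were answered by Kova\v{c} and Predojevi\'{c} \cite{KP} and by Koizumi \cite{Koi25}. Their positive results start from a density point and then use points of the set that lie sufficiently far from it, so they say nothing about bounded sets. Erd\H{o}s repeatedly asked whether infinite measure is needed at all; see \cite[p.~122--123]{Erd78}, \cite[p.~323]{Erd83}, and \cite[Problem G13]{CFG91}.
\begin{quote}
\emph{Is it true that there is an absolute constant $C$ so that, if $A\subseteq\R^2$ has area greater than $C$, then $A$ contains the vertices of a triangle of area $1$?} \cite[Problem \#352]{EP}, as quoted in \cite{BK26}
\end{quote}
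He also proposed the optimal value $C=4\pi/\sqrt{27}$, the area of the disk circumscribed about an equilateral triangle of area $1$. Freiling and Mauldin (see \cite{Mau02,Mau13}) showed that a set of larger measure spans a triangle of area \emph{greater} than $1$, and they verified the conjecture for unions of at most three open convex sets. For subsets of $[0,R]^2$ without unit-area triangles, Bulj and Kova\v{c} \cite{BK26} recently obtained the measure bound $O(R^2(\log\log R/\log R)^{1/2})$.

Both the question and the conjectured extremizer make sense in every dimension. Let $\kappa_d$ be the volume of the unit ball of $\R^d$. The ball circumscribed about a regular simplex of volume $1$ has volume
\[ \fv_d := d!\,\kappa_d\sqrt{\frac{d^d}{(d+1)^{d+1}}}, \]
so that $\fv_2=4\pi/\sqrt{27}$. The largest simplices in a closed ball are the regular inscribed ones. Hence an open ball of volume $\fv_d$ spans no simplex of volume $1$. Our main result is that in high dimensions no measurable set does better.

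\begin{theorem}\label{thm:sharp}
There exists $d_0$ such that, for all $d\geq d_0$, every measurable set $\cS\subseteq\R^d$ with $|\cS|>\fv_d$ contains the vertices of a simplex of volume $1$.
\end{theorem}

To our knowledge, the exact threshold had not been determined in any dimension $d\geq2$. By scaling, $\cS$ spans simplices of \emph{every} volume in the interval $(0,|\cS|/\fv_d)$. For convex sets this is equivalent to the classical extremal property of the ball proved by Macbeath \cite{Mac51}, since the volumes then fill an interval by continuity. The content of Theorem \ref{thm:sharp} is that no value in this range can be skipped, however disconnected or sparse the set is.

In fact, the measure of $\cS$ can be almost entirely replaced by the measure of its convex hull.

\begin{theorem}\label{thm:hull}
For every $0<\gamma\leq1$ there exists $d_0(\gamma)$ with the following property. If $d\geq d_0(\gamma)$ and $\cS\subseteq\R^d$ is a measurable set of positive measure such that
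\[ |\cS|^{\gamma}\,|\conv\cS|^{1-\gamma}>\fv_d, \]
then $\cS$ contains the vertices of a simplex of volume $1$.
\end{theorem}

The choice $\gamma=1/2$ gives a stability statement. In high dimensions, a set of measure at least $(1-\varepsilon)\fv_d$ without unit-volume simplices fills at least the fraction $(1-\varepsilon)^2$ of its convex hull. In particular, the extremal sets are convex up to null sets.

In the remaining dimensions above $2$ we determine the threshold up to an absolute factor.

\begin{theorem}\label{thm:all}
For all $d\geq3$, every measurable set $\cS\subseteq\R^d$ with $|\cS|>600\,\fv_d$ contains the vertices of a simplex of volume $1$.
\end{theorem}

Simplices of a prescribed volume have also been studied in finite colorings and in sets of positive density \cite{Gra80,Kov23}. For sets of large Hausdorff dimension it is known that the spanned volumes form a set of positive measure \cite{GIM,SY}. Neither line of work gives a threshold in terms of the measure alone.

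The constant $\fv_d$ comes from symmetrization, which produces a simplex of volume greater than $1$ but does not respect the absence of one particular volume. We therefore freeze all but a bounded number of vertices of a large simplex, and let the others move in a convex ``core'' in which the set is well distributed. Confining a bounded number of the $d+1$ vertices costs little when $d$ is large. The core is chosen by maximizing a weighted density, a device similar to the maximal density factoring used for the Kakeya problem by Wang and Zahl; see \cite[Lemma 4.1]{GWZ26}. To hit the volume exactly, we use a Steinhaus-type pigeonholing, as in \cite{KP}, and the smoothness of typical projections of a function, an idea that we take from \cite{Fal80,PS00}.

\subsection{What remains open}
We do not settle the planar conjecture, or the exact threshold for $3\leq d<d_0$. The number $d_0$ given by the proof is effective but very large.

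A lattice example shows that the dimension has to play a role. Take the union of the balls of radius $cR^{1-d}$ about the integer points of norm at most $R$, where $c=c(d)$ is small and $R$ is large. For each simplex spanned by this set, $d!$ times its volume is within $1/4$ of an integer. After a fixed dilation we obtain a set without unit-volume simplices, of measure comparable to $R^{d(2-d)}$, whose convex hull has measure comparable to $R^d$. Thus the conclusion of Theorem \ref{thm:hull} fails when $\gamma<1/(d-1)$. In the plane it fails for every $\gamma<1$.

\subsection{Notation}
The Lebesgue measure of a set, in the dimension of the space under consideration, is written $|\cdot|$, and the Euclidean norm is $\|\cdot\|$. The closed ball of radius $r$ about $z$ is $\cD_r(z)$, and $e_1,e_2,\ldots$ are the standard basis vectors. The volume of the simplex with vertices $x_0,\ldots,x_d$ is $\vol(x_0,\ldots,x_d)$. A \emph{convex body} is a compact convex set of positive measure. The Fourier transform is $\widehat f(\xi)=\int f(y)e^{-i\xi\cdot y}\dd y$. We use the Brunn--Minkowski inequality and the Blaschke selection theorem freely; see \cite{Sch14}.

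\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:hull}}

Theorem \ref{thm:sharp} is the case $\gamma=1$ of Theorem \ref{thm:hull}, so we prove the latter. The measures of $\cS$ and $\conv\cS$ can be approximated simultaneously from below by those of a compact subset of $\cS$ and its convex hull: use inner regularity and then add finitely many points of $\cS$. It is therefore enough to consider a compact set $\cA\subseteq\R^d$ of positive measure that spans no simplex of volume $1$, put $\cK:=\conv\cA$, and show that
\begin{equation}\label{eq:goal}
|\cA|^\gamma|\cK|^{1-\gamma}\leq\fv_d.
\end{equation}
The construction has two parameters, an integer $k\geq3$ and a number $0<\beta<1$. They are arbitrary for now, subject to $k<d$.

Among all convex bodies $\cC\subseteq\cK$ choose one that maximizes
\[ \frac{|\cA\cap\cC|}{|\cC|^\beta}. \]
This ratio is at most $|\cC|^{1-\beta}$, so volumes are bounded below along a maximizing sequence, and a maximizer exists by the selection theorem. We call $\cC$ the \emph{core} and denote the density of $\cA$ in it by
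\[ \eta:=\frac{|\cA\cap\cC|}{|\cC|}\in(0,1]. \]
Comparison with $\conv(\cA\cap\cC)$ shows that $\cC=\conv(\cA\cap\cC)$. Comparison with subsets of $\cC$ gives
\begin{equation}\label{eq:down}
|\cA\cap\cC'|\leq|\cA\cap\cC|\Big(\frac{|\cC'|}{|\cC|}\Big)^{\beta}\quad\text{for every convex }\cC'\subseteq\cC,
\end{equation}
while comparison with $\cK$ gives
\begin{equation}\label{eq:up}
\eta\Big(\frac{|\cC|}{|\cK|}\Big)^{1-\beta}\geq\frac{|\cA|}{|\cK|}.
\end{equation}

Next, define $t>0$ by
\[ \frac1t:=\max\big\{\vol(x_0,\ldots,x_d)\,:\,x_0,\ldots,x_k\in\cC,\ x_{k+1},\ldots,x_d\in\cK\big\}. \]
We use the following version of Macbeath's inequality, proved by Chen \cite[(2.16)]{Che16}. Given convex bodies $\cK_0,\ldots,\cK_d\subseteq\R^d$, the maximum of $\vol(x_0,\ldots,x_d)$ over $x_j\in\cK_j$ does not increase when each $\cK_j$ is replaced by the ball of the same volume centered at the origin.

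Let $r_0,\ldots,r_d$ be the radii of these balls, and let $u_0,\ldots,u_d$ be the vertices of a regular simplex inscribed in the unit sphere. That simplex has volume $\kappa_d/\fv_d$. Splitting at the origin and using the inequality of arithmetic and geometric means, we get
\[ \vol(r_0u_0,\ldots,r_du_d)=\frac{\kappa_d}{\fv_d}\cdot\frac1{d+1}\sum_{j=0}^d\prod_{i\neq j}r_i\geq\frac1{\fv_d}\prod_{j=0}^d|\cK_j|^{1/(d+1)}. \]
In our situation this says that
\begin{equation}\label{eq:symm}
\fv_d\geq t\,|\cK|\Big(\frac{|\cC|}{|\cK|}\Big)^{(k+1)/(d+1)}.
\end{equation}

We will show that $k$ and $\beta$ can be chosen, depending only on $\gamma$, so that
\begin{equation}\label{eq:key}
t\geq\eta^\gamma.
\end{equation}
This will finish the proof. Indeed, as soon as $d+1\geq(k+1)/(\gamma(1-\beta))$, we have $k<d$ and
\[ \fv_d\stackrel{\eqref{eq:symm},\eqref{eq:key}}{\geq}|\cK|\bigg(\eta\Big(\frac{|\cC|}{|\cK|}\Big)^{1-\beta}\bigg)^{\gamma}\stackrel{\eqref{eq:up}}{\geq}|\cA|^\gamma|\cK|^{1-\gamma}, \]
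which is \eqref{eq:goal}.

We first transfer the problem to spaces of bounded dimension. The volume of a simplex is a convex function of each vertex, so the maximum defining $1/t$ is attained at extreme points of $\cC$ and $\cK$. Fix such a maximal simplex. Its vertices satisfy
\[ x_0,\ldots,x_k\in\cA\cap\cC,\qquad x_{k+1},\ldots,x_d\in\cA. \]
Introduce affine coordinates in which $x_0=0$ and $x_j=e_j$ for $1\leq j\leq d$. This multiplies all measures by the same constant, so it affects neither $\eta$ nor \eqref{eq:down}. For $I\subseteq\{1,\ldots,k\}$ let $\Pi_I$ be the projection onto the coordinates indexed by $I$.

\begin{lemma}\label{lm:proj}
Let $I\subseteq\{1,\ldots,k\}$ have $n\geq2$ elements. The compact subsets
\[ \cP:=\Pi_I(\cC),\qquad \cB:=\Pi_I(\cA\cap\cC) \]
of $\R^n$ have the following properties.
\begin{itemize}
\item[(a)] The set $\cP$ is convex and contains $0,e_1,\ldots,e_n$, and $|\det(y_1,\ldots,y_n)|\leq1$ for all $y_1,\ldots,y_n\in\cP$. In particular, $\cP\subseteq[-1,1]^n$ and $|\cP|\geq1/n!$.
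\item[(b)] One has $|\det(y_1,\ldots,y_n)|\neq t$ for all $y_1,\ldots,y_n\in\cB$.
\item[(c)] For every linear functional $\ell$ on $\R^n$,
\[ \int_{\cB}e^{\ell(y)}\dd y\geq\beta\eta\int_{\cP}e^{\ell(y)}\dd y. \]
\item[(d)] If $\ell$ is a linear functional with $|\ell|\leq1$ on $\cP$, and $s\in\ell(\cP)$, then the interval $[s,s+4(1-\beta)]$ meets $\ell(\cB)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:proj}]
Replace the vertices $x_i$, $i\in I$, of the maximal simplex by arbitrary points $a_i\in\cC$. The volume of the new simplex, in the original normalization, is
\[ t^{-1}\big|\det(\Pi_Ia_i:i\in I)\big|. \]
It is at most $1/t$ by maximality, and it differs from $1$ if all the $a_i$ lie in $\cA$. This proves (a) and (b).

For a convex set $\cC'\subseteq\cC$, the bound \eqref{eq:down} and the inequality $u^\beta\leq\beta u+1-\beta$ give $|\cA\cap\cC'|\leq\eta(\beta|\cC'|+(1-\beta)|\cC|)$. Subtracting this from $|\cA\cap\cC|=\eta|\cC|$, we obtain
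\begin{equation}\label{eq:coconvex}
|\cA\cap(\cC\setminus\cC')|\geq\beta\eta\,|\cC\setminus\cC'|.
\end{equation}
Let $g(y)$ be the $(d-n)$-dimensional measure of $\cC\cap\Pi_I^{-1}(y)$. By the Brunn--Minkowski inequality, $g$ is positive and log-concave in the interior of $\cP$. Hence the function
\[ W(x):=\frac{e^{\ell(\Pi_Ix)}}{g(\Pi_Ix)}, \]
defined in the interior of $\cC$, has convex sublevel sets. Apply \eqref{eq:coconvex} with $\cC'=\{W\leq s\}$ and integrate over $s>0$. Together with Fubini's theorem this yields
\[ \int_{\cB}e^{\ell}\geq\int_{\cA\cap\cC}W\geq\beta\eta\int_{\cC}W=\beta\eta\int_{\cP}e^{\ell}, \]
which is (c).

To prove (d), we may assume $\ell\neq0$. Write $\ell(\cP)=[p,q]$, so that $q-p\leq2$. Both endpoints belong to $\ell(\cB)$, because $\cP=\conv\cB$. Let $(a,b)$ be a component of $[p,q]\setminus\ell(\cB)$ and put $\sigma:=(b-a)/(q-p)$. It suffices to show that $\sigma\leq2(1-\beta)$. Define
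\[ \Phi(s):=\frac{|\{x\in\cC:\ell(\Pi_Ix)\leq s\}|}{|\cC|},\qquad u:=\Phi(a),\quad v:=1-\Phi(b). \]
The two convex parts of $\cC$ on either side of the gap cover $\cA\cap\cC$, so \eqref{eq:down} gives
\begin{equation}\label{eq:twosides}
u^\beta+v^\beta\geq1.
\end{equation}
Since $u+v<1$, it follows that $u,v\in(0,1)$. The function $\Phi$ is log-concave, again by the Brunn--Minkowski inequality, and $\Phi(q)=1$. Therefore
\[ 1-v=\Phi(b)\geq u^{(q-b)/(q-a)}\geq u^{1-\sigma}, \]
and symmetrically $1-u\geq v^{1-\sigma}$. Adding the two inequalities, we get
\[ 1\geq\frac{u+u^{1-\sigma}}2+\frac{v+v^{1-\sigma}}2\geq u^{1-\sigma/2}+v^{1-\sigma/2}. \]
This is compatible with \eqref{eq:twosides} only if $\beta\leq1-\sigma/2$.
\end{proof}

The original dimension $d$ plays no further role in the proof of \eqref{eq:key}. We will rule out small values of $t$ using $n=3$, values close to $1$ using $n=2$, and intermediate values using $n=5$. The first step rests on the following estimate.

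\begin{lemma}\label{lm:three}
Let $t>0$, and let $\cB\subseteq\R^3$ be a compact set such that $|\det(y_1,y_2,y_3)|\neq t$ for all $y_1,y_2,y_3\in\cB$. Then $|\cB|\leq2\pi^2t$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:three}]
By compactness, a small closed neighborhood of $\cB$ still satisfies the hypothesis. Choose a smooth function $f$ supported in that neighborhood, with $0\leq f\leq1$ and $f=1$ on $\cB$. For a unit vector $\theta$ let $g_\theta(s)$ be the integral of $f$ over the plane $\{y:y\cdot\theta=s\}$, and put
\[ D(\theta):=\int_{\theta^\perp}\int_{\theta^\perp}f(y_1)f(y_2)\,\|y_1\times y_2\|\dd y_1\dd y_2. \]
We need two standard identities, in which $\textup{d}\theta$ is the surface measure on the unit sphere:
\begin{equation}\label{eq:identities}
\int_{S^2}D(\theta)\dd\theta=2\Big(\int f\Big)^2,\qquad\int_{S^2}\int_{\R}g_\theta'(s)^2\dd s\dd\theta=8\pi^2\int f^2.
\end{equation}
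The first is the linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW08}. The second follows from $\widehat{g_\theta}(\rho)=\widehat f(\rho\theta)$, Plancherel's theorem, and polar coordinates.

Suppose that $D(\theta)>0$. Let $m>0$ be the maximum of $\|y_1\times y_2\|$ over $y_1,y_2\in\theta^\perp\cap\operatorname{supp}f$. For a maximizing pair we have $|\det(y_1,y_2,y)|=m|y\cdot\theta|$, so the planes $y\cdot\theta=\pm t/m$ miss the support of $f$. Thus $g_\theta(\pm t/m)=0$ and
\[ 4g_\theta(0)^2\leq\Big(\int_{-t/m}^{t/m}|g_\theta'|\Big)^2\leq\frac{2t}m\int_\R(g_\theta')^2. \]
Since $D(\theta)\leq m\,g_\theta(0)^2$, we conclude that $D(\theta)\leq(t/2)\int_\R(g_\theta')^2$ for every $\theta$. Now \eqref{eq:identities} gives
\[ \Big(\int f\Big)^2\leq2\pi^2t\int f^2\leq2\pi^2t\int f, \]
and so $|\cB|\leq\int f\leq2\pi^2t$.
\end{proof}

From now on we take
\[ k:=3\lceil2/\gamma\rceil\geq6 \]
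and require that $\beta\geq1-10^{-6}$. One more condition on $\beta$ will be imposed at the end. None of the constants defined before then depends on $\beta$.

Consider the set $\cB$ associated with $I=\{1,\ldots,k\}$. Properties (a) and (c), the latter with $\ell=0$, give $|\cB|\geq\eta/(2\,k!)$. Split $I$ into $k/3$ triples. The set $\cB$ is contained in the Cartesian product of the sets associated with these triples. By (b) and Lemma \ref{lm:three}, each factor has measure at most $2\pi^2t$. Hence $\eta/(2\,k!)\leq(2\pi^2t)^{k/3}$, and $3/k\leq\gamma/2$ implies
\[ t\geq c_0\,\eta^{\gamma/2},\qquad\text{where }c_0:=\frac{(2\,k!)^{-3/k}}{2\pi^2}. \]
Suppose, for the rest of this section, that \eqref{eq:key} fails, i.e., that $t<\eta^\gamma$. Then $\eta^{\gamma/2}>c_0$, so
\begin{equation}\label{eq:notsparse}
\eta>c_0^{2/\gamma}\quad\text{and}\quad c_0^2<t<1.
\end{equation}

If $t$ is close to $1$, then so is $\eta$, and we can slide two vertices towards the origin.

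\begin{lemma}\label{lm:two}
Let $\cP\subseteq\R^2$ be a convex body with property \textup{(a)}. Let $\cB\subseteq\cP$ be a compact set such that
\[ \int_{\cP\setminus\cB}e^\ell\leq10^{-5}\int_{\cP}e^\ell \]
for every linear functional $\ell$. Then each $t\in[1/e,1)$ equals $\det(y_1,y_2)$ for some $y_1,y_2\in\cB$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:two}]
Write $t=e^{-\tau}$ with $0<\tau\leq1$. We claim that for every linear functional $\ell$ with $\max_\cP\ell>0$ there is a point $y\in\cP$ satisfying
\begin{equation}\label{eq:thick}
\ell(y)\geq e^{-\tau/4}\max_\cP\ell\quad\text{and}\quad\big|\{s\in[0,\tau]:e^{-s}y\notin\cB\}\big|<\frac\tau4.
\end{equation}
Normalize $\max_\cP\ell=1$ and put $V(s):=|\{y\in\cP:\ell(y)\geq1-s\}|$. Shrinking $\cP$ towards a point where $\ell=1$ shows that $V(\lambda s)\leq\lambda^2V(s)$ for $\lambda\geq1$. Define
\[ \mathcal U:=\{y\in\cP:\ell(y)\geq1-\tau/5\},\qquad\mathcal H:=\{y\in\cP\setminus\cB:\ell(y)\geq1-2\tau\}. \]
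Then $V(\tau s)\leq(1+25s^2)|\mathcal U|$ for all $s\geq0$. The hypothesis, applied to $\ell/\tau$, gives
\[ |\mathcal H|\leq e^2\int_{\cP\setminus\cB}e^{(\ell-1)/\tau}\leq10^{-5}e^2\int_0^\infty V(\tau s)e^{-s}\dd s\leq51\cdot10^{-5}e^2\,|\mathcal U|. \]
Every $y\in\mathcal U$ satisfies $\ell(y)\geq e^{-\tau/4}$. For $0\leq s\leq\tau$ it also satisfies $e^{-s}y\in\cP$ and $\ell(e^{-s}y)\geq e^{-5\tau/4}\geq1-2\tau$. Consequently,
\[ \int_{\mathcal U}\big|\{s\in[0,\tau]:e^{-s}y\notin\cB\}\big|\dd y\leq\int_0^\tau e^{2s}|\mathcal H|\dd s\leq51\cdot10^{-5}e^4\,\tau|\mathcal U|<\frac\tau4|\mathcal U|, \]
so some $y\in\mathcal U$ satisfies \eqref{eq:thick}.

Choose $z_1$ as in \eqref{eq:thick} for $\ell=\det(\cdot,e_2)$, and then $z_2$ for $\ell=\det(z_1,\cdot)$. We have $e^{-\tau/2}\leq\det(z_1,z_2)\leq1$, that is, $\det(z_1,z_2)=e^\rho t$ with $\tau/2\leq\rho\leq\tau$. The numbers $s\in[0,\rho]$ for which $e^{-s}z_1\notin\cB$ or $e^{s-\rho}z_2\notin\cB$ form a set of measure less than $\tau/2$. For any other $s\in[0,\rho]$ these two points lie in $\cB$ and have determinant $t$.
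\end{proof}

Put $\varepsilon:=10^{-6}\gamma/13$. If $t\geq1-13\varepsilon$, then Bernoulli's inequality gives $\eta>t^{1/\gamma}\geq1-10^{-6}$, and hence $\beta\eta\geq1-10^{-5}$. By (c), Lemma \ref{lm:two} then applies to the sets associated with $I=\{1,2\}$, and its conclusion contradicts (b). Therefore
\begin{equation}\label{eq:nottop}
t<1-13\varepsilon.
\end{equation}

In the remaining range, property (d) lets one vertex bring the determinant close to $t$. To remove the last small error we need another vertex that can move continuously. The set $\cB$ need not contain a ball, but it does so modulo the span of three suitably chosen vertices.

\begin{lemma}\label{lm:five}
For every $\delta>0$ there exists $r>0$ with the following property. If $\cB_1,\cB_3,\cB_4,\cB_5\subseteq[-1,1]^5$ are compact sets of measure at least $\delta$, then there are points $z\in\cB_1$ and $w_j\in\cB_j$, $j=3,4,5$, such that
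\[ \cD_r(z)\subseteq\cB_1+\operatorname{span}(w_3,w_4,w_5). \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:five}]
Here $c_1,c_2,\ldots$ are positive absolute constants, and $f$ is the indicator function of $\cB_1$. Pick $w_3,w_4,w_5$ independently and uniformly at random from the ball $\cD_3(0)$, which contains $[-1,1]^5$. The orthogonal complement $E$ of their span is almost surely two-dimensional, and its distribution is invariant under rotations. Polar coordinates and Plancherel's theorem give
\[ \mathbb E\int_E|\widehat f(\xi)|^2\|\xi\|^3\dd\xi=c_1\int_{\R^5}|\widehat f(\xi)|^2\dd\xi\leq c_2. \]
The event that $w_j\in\cB_j$ for $j=3,4,5$ has probability at least $c_3\delta^3$. We can thus fix linearly independent $w_j\in\cB_j$ for which
\begin{equation}\label{eq:sobolev}
\int_E|\widehat f(\xi)|^2\|\xi\|^3\dd\xi\leq c_4\delta^{-3}.
\end{equation}

Let $g$ be the function on $E$ obtained by integrating $f$ over the translates of $E^\perp$. Its Fourier transform is the restriction of $\widehat f$ to $E$. This restriction is bounded, so it is integrable by \eqref{eq:sobolev} and the Cauchy--Schwarz inequality. We may therefore replace $g$ by its continuous version, which vanishes outside the orthogonal projection of the compact set $\cB_1$ onto $E$. For $y,y'\in E$ with $h=\|y-y'\|$, Fourier inversion and \eqref{eq:sobolev} give
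\[ |g(y)-g(y')|\leq c_5\delta^{-3/2}\Big(\int_E\frac{\min\{1,h\|\xi\|\}^2}{\|\xi\|^3}\dd\xi\Big)^{1/2}=c_6\delta^{-3/2}h^{1/2}. \]
Also, $\int_Eg\geq\delta$ and $g$ is supported in a disk of radius $3$, so $\max g\geq\delta/(9\pi)$. It follows that $g$ is positive on a closed disk of radius $r=c_7\delta^5$. This disk is contained in the projection of $\cB_1$, and any $z\in\cB_1$ that projects to its center has the required property.
\end{proof}

Let $\cB\subseteq\cP\subseteq[-1,1]^5$ be the sets associated with $I=\{1,\ldots,5\}$. We first show that there is a number $\delta>0$, depending only on $\gamma$, with the following property. For every linear functional $\ell$ with $|\ell|\leq1$ on $\cP$, some $y\in\cB$ satisfies
\begin{equation}\label{eq:heavy}
\ell(y)\geq\max_\cP\ell-\varepsilon\quad\text{and}\quad|\cB\cap\cD_\varepsilon(y)|\geq\delta.
\end{equation}
Write $h=\max_\cP\ell$ and let $\Lambda\geq1$. Shrinking $\cP$ by the factor $1/(2\Lambda)$ towards a point where $\ell=h$ produces a subset of $\cP$ on which $\ell\geq h-1/\Lambda$. Its measure is at least $(2\Lambda)^{-5}/120$. Now (c) and \eqref{eq:notsparse} give
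\[ |\{y\in\cB:\ell(y)\geq h-\varepsilon\}|+32e^{-\Lambda\varepsilon}\geq\int_\cB e^{\Lambda(\ell-h)}\geq\frac{c_0^{2/\gamma}}2\cdot\frac{(2\Lambda)^{-5}}{120e}. \]
Choosing $\Lambda$ large in terms of $\gamma$, we see that the set on the left has measure at least some $\delta_0=\delta_0(\gamma)>0$. Cover $[-1,1]^5$ by $N=N(\varepsilon)$ cubes of diameter at most $\varepsilon$. One of them meets this set in measure at least $\delta:=\delta_0/N$, and any point $y$ of that intersection satisfies \eqref{eq:heavy}.

Let $r$ be the number that Lemma \ref{lm:five} associates with $\delta$. We finally fix
\[ \beta:=1-\min\{10^{-6},\,c_0^2r/9\}, \]
which depends only on $\gamma$.

Start from $\det(e_1,\ldots,e_5)=1$. For $j=1,3,4,5$ in turn, regard the determinant as a linear functional of its $j$th column, and replace that column by a point $y_j$ satisfying \eqref{eq:heavy}. Each of these functionals is bounded by $1$ on $\cP$, by (a). We arrive at
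\[ \det(y_1,e_2,y_3,y_4,y_5)\geq1-4\varepsilon. \]
Apply Lemma \ref{lm:five} to the sets $\cB_j:=\cB\cap\cD_\varepsilon(y_j)$ to obtain $z,w_3,w_4,w_5\in\cB$. A linear functional bounded by $1$ on $\cP$ has norm at most $\sqrt5$, since $e_1,\ldots,e_5\in\cP$. Replacing the four columns one at a time, we find that
\[ \det(z,e_2,w_3,w_4,w_5)\geq1-4\varepsilon-4\sqrt5\,\varepsilon\geq1-13\varepsilon\stackrel{\eqref{eq:nottop}}{>}t. \]
Thus the functional $\ell(y):=\det(z,y,w_3,w_4,w_5)$ takes the value $t$ on the segment from $0$ to $e_2$. By (d) there is a point $y\in\cB$ with
\[ t\leq\ell(y)\leq t+4(1-\beta). \]
The number $s:=t/\ell(y)$ satisfies
\[ \|sz-z\|\leq\frac{4(1-\beta)}t\sqrt5\stackrel{\eqref{eq:notsparse}}{\leq}\frac{9(1-\beta)}{c_0^2}\leq r. \]
By the conclusion of Lemma \ref{lm:five}, the point $sz$ differs from some $z'\in\cB$ by a linear combination of $w_3,w_4,w_5$. Then
\[ \det(z',y,w_3,w_4,w_5)=s\,\ell(y)=t, \]
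although all five columns belong to $\cB$. This contradicts (b). Hence \eqref{eq:key} holds, and Theorems \ref{thm:sharp} and \ref{thm:hull} are proved.

\section{Proof of Theorem \ref{thm:all}}

Once again it suffices to bound the measure of a compact set $\cA\subseteq\R^d$ of positive measure that spans no simplex of volume $1$.

If $d=3$, translate $\cA$ so that it contains the origin. No three of its points then have determinant $\pm6$, and Lemma \ref{lm:three} gives $|\cA|\leq12\pi^2$. This is less than $15\,\fv_3$, because $\fv_3=3\sqrt3\,\pi/2$.

If $d\geq4$, carry out the construction from the beginning of the previous section with
\[ k=3,\qquad\beta=1-\frac4{d+1}\geq\frac15. \]
Recall that \eqref{eq:up}, \eqref{eq:symm}, and Lemma \ref{lm:proj} hold for all admissible values of the parameters. For the set $\cB$ associated with $I=\{1,2,3\}$, properties (a), (b), (c) and Lemma \ref{lm:three} yield
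\[ \frac\eta{30}\leq\frac{\beta\eta}6\leq|\cB|\leq2\pi^2t. \]
Consequently,
\[ \fv_d\stackrel{\eqref{eq:symm}}{\geq}\frac{\eta}{60\pi^2}\,|\cK|\Big(\frac{|\cC|}{|\cK|}\Big)^{1-\beta}\stackrel{\eqref{eq:up}}{\geq}\frac{|\cA|}{60\pi^2}. \]
Since $60\pi^2<600$, this proves Theorem \ref{thm:all}.

\end{document}
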